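# A semi-classical formality theorem for the Lagrangian operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Dherin and Felder showed that the tree part of Kontsevich's star product is an associative generating function. They asked for a semi-classical formality theorem behind this fact. We construct an $L_\infty$-algebra whose Maurer–Cartan equation is their associativity equation, and prove that it is quasi-isomorphic to the Schouten algebra of multivector fields of positive degree, on every manifold. The quasi-isomorphism is unique up to a contractible space of choices. On $\mathbb R^d$ it is a sum over trees with rational weights, and on Poisson bivectors it gives the known generating function. We also prove a version for smooth local symplectic groupoids.

## 1. Introduction

### Setting

Let $M$ be a smooth manifold with a torsion-free connection, the standard one if $M\subset\mathbb R^d$. For $n\ge1$, let $V_n$ be the space of smooth functions $F(p_1,\dots,p_n,x)$ on $(T^*M)^{\oplus n}$ that are polynomial in $p$ and vanish at $p=0$. If $F$ is homogeneous of degree $w+1$ in $p$, it has **weight** $w$.

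On $\mathbb R^d$, $F$ stands for the generating function $(p_1+\dots+p_n)x+F$ of a canonical relation. For $F$ of arity $a$ and $G$ of arity $b$, with nilpotent or formal coefficients, composition of relations is given by
$$
F\circ_iG=\operatorname*{Stat}_{q,v}\Big[F(p_1,\dots,p_{i-1},q,p_{i+b},\dots,x)+G(p_i,\dots,p_{i+b-1},x+v)+(p_i+\dots+p_{i+b-1}-q)v\Big],\tag{1}
$$
where Stat denotes the critical value. This is the Lagrangian operad of [CDF2]. Section 2 extends it to any $M$.

A **product** is an element $S$ of arity 2 with $S\circ_1S=S\circ_2S$. This is the symplectic groupoid associativity equation. Elements of arity 1 form a group, which acts by conjugation: $g\cdot F=g\circ F\circ(g^{-1},\dots,g^{-1})$.

A **Kontsevich tree** is a directed graph with aerial and ground vertices, in which all edges start at aerial vertices and the subgraph on the aerial vertices is a tree. Its symbol $\hat B_\Gamma(\xi_1,\dots,\xi_k)$ is obtained by placing multivector fields at the aerial vertices. An edge into an aerial vertex is read as $\partial_x$, and an edge into the $j$th ground vertex as $p_j$.

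### Previously known results

The main theorem of [CDF2], proved in [CDF1], says that for a Poisson structure $\alpha$ on $\mathbb R^d$,
$$
S_\epsilon(\alpha)=\sum_{k\ge1}\frac{\epsilon^k}{k!}\sum_{\Gamma\in T_{k,2}}W_\Gamma\hat B_\Gamma(\alpha)
$$
is the unique natural product with first term $\epsilon\alpha$. The sum runs over trees with $k$ aerial and two ground vertices, with Kontsevich's weights [K]. *Natural* means that the coefficient of $\epsilon^k$ has weight $k$, vanishes when $p_1=0$ or $p_2=0$, and has bihomogeneous components that vanish on $p_1=p_2$.

Later work strengthened this in several ways.

- Dherin [Dh] proved convergence for analytic $\alpha$.
- Cattaneo, Dherin and Weinstein [CDW] identified Poisson manifolds with monoids in the microsymplectic category.
- Cabrera [Ca] constructed a smooth generating function for every smooth $\alpha$, with Taylor series $S_\epsilon(\alpha)$.
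- Cabrera and Ledesma [CL] treated the one-loop factor.
- Cárdenas, Mestre and Struchiner [CMS] studied the deformation cohomology of symplectic groupoids.

A relative in derived geometry is the correspondence between Poisson structures and Lagrangian thickenings [Sa, To].

A "semi-classical formality theorem" is proposed in [CDF1], and [CDF2] states that it is not clear how to define semi-classical $L_\infty$-morphisms. The difficulty is that (1) is not bilinear, so Gerstenhaber's formula does not give a Lie algebra. To my knowledge the problem has remained open.

### New results

Put $C=\bigoplus_{n\ge1}V_n$, with $V_n$ in degree $n-1$ and with the differential of [CDF2]:
$$
\delta F=F(p_1,\dots,p_n)+(-1)^{n-1}F(p_2,\dots,p_{n+1})+\sum_{i=1}^n(-1)^{n+i-1}F(\dots,p_i+p_{i+1},\dots).\tag{2}
$$
Let $\mathfrak X=\bigoplus_{n\ge1}\mathfrak X^n$ be the Schouten algebra, with $\mathfrak X^n=\Gamma(\Lambda^nTM)$ in degree and weight $n-1$. Put $U_1\xi=\xi(p_1,\dots,p_n)/n!$.

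**Theorem A.** The complex $C$ carries a weight-preserving $L_\infty$-structure with $\ell_1=\delta$ such that, for $S$ of arity 2,
$$\sum_{k\ge1}\frac1{k!}\ell_k(S,\dots,S)=S\circ_1S-S\circ_2S.$$
Gauge equivalence is conjugation. Up to quasi-isomorphism, the structure is independent of all choices.

**Theorem B (semi-classical formality).**

1. $U_1$ extends to a weight-preserving $L_\infty$-quasi-isomorphism $U:\mathfrak X\to C$.
2. The simplicial set of all such extensions is a contractible Kan complex.
3. On $\mathbb R^d$, the extension constructed below has the form $U_k=\sum_\Gamma w_\Gamma\hat B_\Gamma$, summed over Kontsevich trees with $k$ aerial vertices. The $w_\Gamma$ are rational and independent of $d$.

For that extension, write $U(\pi)=\sum_kU_k(\pi,\dots,\pi)/k!$. Let $V_1^+\subset V_1$ be the part of positive weight.

**Theorem C (all products).**

1. The products in $\epsilon V_2[[\epsilon]]$ are exactly the elements $g\cdot U(\pi)$ with $g\in\epsilon V_1^+[[\epsilon]]$ and $\pi\in\epsilon\mathfrak X^2[[\epsilon]]$ Poisson. The pair $(g,\pi)$ is unique.
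2. For a Poisson structure $\alpha$, $U(2\epsilon\alpha)$ is the only product $\sum\epsilon^kS_k$ with $S_1=\alpha$, $S_k$ of weight $k$, and $S_k(p,p,x)=0$. In particular, on $\mathbb R^d$ it equals $S_\epsilon(\alpha)$.

**Theorem D (smooth version).** Let $M\subset\mathbb R^d$ be open. Let $S=O(p^2)$ be a smooth germ along $p=0$ that is a product and generates a local symplectic groupoid $\mathcal G$ whose units are the zero section. Let $\pi(p_1,p_2)$ be the bilinear part of $S(p_1,p_2,x)-S(p_2,p_1,x)$.

Then the complex of germs of smooth groupoid cochains of $\mathcal G$ that vanish on the units carries an $L_\infty$-structure whose Maurer–Cartan elements are the deformations of the product $S$. It is $L_\infty$-quasi-isomorphic to the dg Lie algebra $(\mathfrak X,[\pi,\cdot],[\cdot,\cdot])$.

By [Ca], Theorem D applies to every smooth Poisson structure on $M$.

Two points of scope should be noted. Arity zero is omitted, as it is trivial in the formal operad of [CDF2]. Also, I do not claim that $w_\Gamma=W_\Gamma$ graph by graph, only that the sums agree on Poisson bivectors.

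The proofs borrow Voronov's nonlinear pull-backs [Vo], the associahedra [St, BV], gauge fixing in the style of Kuranishi and Getzler [Ge], and the principle that purity implies formality [DGMS, CH].

## 2. The operad

### Conventions

Let $R$ range over finite-dimensional nilpotent graded commutative real algebras. Let $\theta$ have degree $-1$, and put $R[\theta]=R\oplus\theta R$. We use the description of $L_\infty$-algebras as formal dg manifolds [K, §4]. An $L_\infty$-structure on $L$ is a map $\mathcal F:(R\otimes L)^1\to(R\otimes L)^2$, natural in $R$, such that
$$\mathcal F(s+\theta\mathcal F(s))=\mathcal F(s).\tag{3}$$
The brackets are its Taylor coefficients: $\mathcal F(s)=\sum\ell_k(s,\dots,s)/k!$. A morphism is a natural map $U$ with $U(s+\theta\mathcal F(s))=U(s)+\theta\mathcal F(U(s))$.

A **formal operad** is a sequence of vector spaces $(V_n)_{n\ge1}$ with a nonsymmetric set-operad structure on $(A\otimes V_n)_n$, with unit $0\in A\otimes V_1$, natural in the nilpotent commutative algebra $A$. Its compositions are power series without constant term.

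### Construction on a manifold

For $F\in A\otimes V_n$ and local functions $f_j$ with coefficients in $\mathbb R\oplus A$, put
$$
\Phi_F(f_1,\dots,f_n)(x)=\operatorname*{Stat}_{p,v}\Big[F(p,x)+\sum_j\big(f_j(\exp_xv_j)-p_jv_j\big)\Big].
$$
The critical equations are $v_j=\partial_{p_j}F$ and $p_j=\partial_{v_j}f_j(\exp_xv_j)$. Since $A$ is nilpotent, finitely many iterations give their unique solution. Taking $f_j=q_j\cdot\exp_x^{-1}$ gives the value $F(q,x)$, so $\Phi_F$ determines $F$.

**Lemma 1.** The rule $\Phi_{F\circ_iG}=\Phi_F\circ_i\Phi_G$ defines a formal operad, given by (1) on $\mathbb R^d$. Up to isomorphism it does not depend on the connection. Its Taylor coefficients preserve weight, and
$$
F\circ_iG=F(\dots,p_i+\dots+p_{i+b-1},\dots)+G(p_i,\dots,p_{i+b-1})+F\triangleright_iG+O(3).\tag{4}
$$
Here $F\triangleright_iG=\partial_{p_i}F\cdot\partial_xG$ is evaluated at the same arguments, in normal coordinates at $x$, and $O(3)$ refers to the order in $(F,G)$.

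*Proof.* Let $z$ collect the auxiliary variables $(p,v)$ of $\Phi_F$ and $(r,w)$ of $\Phi_G$. At $x$, the composite has the form
$$\operatorname*{Stat}_z\Big[\Psi(z)+\sum_jf_j(\exp_xu_j(z))\Big],$$
where $\Psi$ and $u$ do not depend on the $f_j$. Define $K(q,x)=\operatorname{Stat}_z[\Psi(z)+q\cdot u(z)]$. Iteration shows that $K$ is polynomial in $q$ with coefficients in $A$. At $q=0$ the critical point has $p=r=0$, so $K$ vanishes there. Now
$$
\Phi_K(f)(x)=\operatorname*{Stat}_{q,t,z}\Big[\Psi(z)+q\cdot(u(z)-t)+\sum_jf_j(\exp_xt_j)\Big].
$$
Eliminating $(q,t)$ first returns the composite. So the operators $\Phi_F$ are closed under composition, and the operad axioms follow. In the flat case, eliminating the variables that occur linearly gives (1). The same argument with $u_j=(\exp'_x)^{-1}\exp_xv_j$ shows that a second connection gives the same set of operators.

For $F^\lambda=\lambda^{-1}F(\lambda p,x)$ we have $\Phi_{F^\lambda}(f)=\lambda^{-1}\Phi_F(\lambda f)$. So scaling is an operad automorphism, which means that weight is preserved.

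In the flat case, (4) follows by expanding (1). In normal coordinates, $\exp_v(w)=v+w+O((v,w)^3)$. At the critical point $v$ and $w$ are of first order in $(F,G)$, so the correction does not affect (4). ∎

## 3. Proof of Theorem A

Steps 1–3 apply to any formal operad $V$.

The group $A\otimes V_1$ has Lie algebra $V_1$. Write $\rho(c)F$ for infinitesimal conjugation by $c$. It is linear in $c$ and a power series in $F$:
$$
\rho(c)F=\frac d{dt}\Big|_{0}\Big((tc)\circ_1F-\sum_jF\circ_j(tc)\Big).\tag{5}
$$

### Step 1: forms on associahedra

For $n\ge2$, let $K_n$ be the cubical associahedron. It is the space of planar rooted trees with $n$ leaves, at least two inputs at each vertex, and inner edge lengths in $[0,1]$, where edges of length $0$ are contracted. It is a ball of dimension $n-2$.

Grafting along an edge of length $1$ gives facets $K_a\times_iK_b$, with $a,b\ge2$, $a+b=n+1$ and $1\le i\le a$. We orient the $K_n$ so that $K_2$ is a positive point and
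$$
\partial K_n=\sum(-1)^{a-1+(i-1)(b-1)}K_a\times_iK_b.\tag{6}
$$
This is obtained from the usual $A_\infty$ sign $(-1)^{i-1+b(a-i)}$ by reorienting $K_n$ by $(-1)^{(n-1)(n-2)/2}$.

Let $\Omega$ denote piecewise polynomial forms with rational coefficients. Forms extend from the boundary of a cube by linear interpolation in each coordinate, so restriction to a subcomplex is surjective. The complex $\Omega(I^m,\partial I^m)=\Omega(I,\partial I)^{\otimes m}$ has one-dimensional cohomology, detected by integration. By induction over skeleta, integration identifies the cohomology of $\Omega$ with cellular cohomology. Hence
$$J_n=\Big\{\omega\in\Omega(K_n):\ \omega|_{\partial K_n}=0,\ \int_{K_n}\omega=0\Big\}$$
is an acyclic subcomplex.

Choose a complementary subcomplex $W_n$ containing $1$, and let $\Pi_n$ be the projection onto $J_n$. Choose $h_n:\Omega(K_n)\to J_n$ of degree $-1$ with
$$h_nW_n=0,\qquad h_n^2=0,\qquad dh_n+h_nd=\Pi_n.$$
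Let $E_n(\beta,t)$ be the unique element of $W_n$ with boundary value $\beta$ and integral $t$. All these maps are defined over $\mathbb Q$.

### Step 2: a large dg manifold

Let $\mathcal A(R)$ be the set of sequences $z=(c,\sigma_2,\sigma_3,\dots)$, with $c\in R^1\otimes V_1$ and $\sigma_n\in(\Omega(K_n)\otimes R)^0\otimes V_n$, such that on every facet
$$
\sigma_n|_{K_a\times_iK_b}=\sigma_a\circ_i\sigma_b.\tag{7}
$$
The right side is computed over the nilpotent commutative algebra $(\Omega(K_a\times K_b)\otimes R)^0$. Define
$$Qz=\Big(\tfrac12[c,c],\ \big(d\sigma_n+\rho(c)\sigma_n\big)_n\Big).$$

First, $z+\theta Qz$ lies in $\mathcal A(R[\theta])$. Indeed, on the $\sigma_n$ this operation is the algebra automorphism $1+\theta d$ followed by conjugation by $\theta c$. Both preserve (7).

Second,
$$Q(z+\theta Qz)=Qz.\tag{8}$$
For $c$ this is the Jacobi identity. For $\sigma=\sigma_n$, let $D$ be the derivative of $\rho(c)$ at $\sigma$. The coefficient of $\theta$ is
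$$-d(\rho(c)\sigma)-D(d\sigma)+\tfrac12\rho([c,c])\sigma-D(\rho(c)\sigma).$$
The first two terms cancel by the chain rule, since $c$ is odd. The last two cancel because $\rho$ is the derivative of a left action.

### Step 3: gauge fixing

Let $\mathcal A^\circ\subset\mathcal A$ be defined by
$$h_n\sigma_n=0,\qquad h_n\big(d\sigma_n+\rho(c)\sigma_n\big)=0\qquad(n\ge2).\tag{9}$$
By (8), the map $z\mapsto z+\theta Qz$ preserves $\mathcal A^\circ$. By the identities for $h_n$, (9) is equivalent to $\Pi_n\sigma_n=-h_n(\rho(c)\sigma_n)$.

Put $s_1=c$ and $s_n=\int_{K_n}\sigma_n\in R^{2-n}\otimes V_n$. We claim that $z\mapsto s$ is a bijection $\mathcal A^\circ(R)\to(R\otimes C)^1$.

Given $s$, suppose $\sigma_2,\dots,\sigma_{n-1}$ have been found. Two distinct facets of $K_n$ that meet do so in a product of three associahedra. There the right sides of (7) agree, by (7) in lower arities and the operad axioms. So they glue to a form $\beta_n$ on $\partial K_n$. The conditions on $\sigma_n$ now read
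$$
\sigma_n=E_n(\beta_n,s_n)-h_n\big(\rho(c)\sigma_n\big).\tag{10}
$$
This has a unique solution by nilpotence, which proves the claim.

Define
$$
\mathcal F_1(s)=\tfrac12[c,c],\qquad
\mathcal F_n(s)=(-1)^n\Big(\int_{\partial K_n}\beta_n+\int_{K_n}\rho(c)\sigma_n\Big)\quad(n\ge2).\tag{11}
$$
By Stokes' theorem, $z+\theta Qz$ has coordinates $s+\theta\mathcal F(s)$. The sign comes from moving $\theta$ past a form of degree $n-2$. Therefore (8) implies (3), and $\mathcal F$ is an $L_\infty$-structure on $C$.

The construction is functorial for linear maps of formal operads. In particular it commutes with scaling, so it preserves weight.

### Step 4: identification of the structure

If $R$ lies in degree $0$, then $s=S\in R\otimes V_2$, and (6) gives $\mathcal F(S)=S\circ_1S-S\circ_2S$. In general $\mathcal F_2(s)=\rho(c)s_2$. So the gauge vector fields are the infinitesimal conjugations, and gauge equivalence is conjugation.

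*The linear term.* Let $\lambda_iF$ and $\mu_jF$ be the linear parts of $F\circ_i0$ and $0\circ_jF$, where $0\in V_2$. A form pulled back from one factor of a facet has zero integral unless the other factor is $K_2$. Also, $\rho(c)0$ is a constant $0$-form, so it contributes only for $n=2$. After removing the Koszul sign $(-1)^m$ of a coefficient in $R^{2-m}$, formulas (5), (6) and (11) give
$$
\ell_1F=\mu_1F+(-1)^{m-1}\mu_2F+\sum_{i=1}^m(-1)^{m+i-1}\lambda_iF\qquad(F\in V_m).\tag{12}
$$
This holds in any formal operad. For ours, it equals $\delta F$ by (4).

*The quadratic term.* Since $\int\sigma_m=s_m$ exactly, the linear terms of (4) contribute only to $\ell_1$. Put
$$F\triangleright G=\sum_i(-1)^{(i-1)(b-1)}F\triangleright_iG.$$
Terms $r\otimes F$ of $s_a$ and $r'\otimes G$ of $s_b$, with $a,b\ge2$, contribute
$$(-1)^{n+a-1+ab}\,rr'\otimes F\triangleright G=(-1)^{(a-1)b}\,rr'\otimes F\triangleright G.$$
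The last sign is the Koszul sign for moving $F$ past $r'$. By (5), the terms containing $c$ give the same expression for $a=1$ or $b=1$. Hence
$$
\ell_2(F,G)=F\triangleright G-(-1)^{(a-1)(b-1)}G\triangleright F.\tag{13}
$$

*Independence of choices.* The induction of Step 3 shows that $(s,(\Pi_n\sigma_n)_n)$ are coordinates on $\mathcal A$. So $\mathcal A$ is itself an $L_\infty$-algebra, and by Lemma 1 it is independent of choices up to isomorphism. The linear part of $\mathcal A^\circ\hookrightarrow\mathcal A$ is injective. Its cokernel is, up to shift, the acyclic complex $\prod_nJ_n\otimes V_n$. So the inclusion is a quasi-isomorphism. ∎

**Remark.** If $R$ has a differential, the equation $d_Rs+\mathcal F(s)=0$ says that $z+\theta Qz=(1-\theta d_R)z$. Its solutions are therefore coherent families of generating functions over the associahedra, that is, $A_\infty$-products. Theorem B thus also integrates uncurved homotopy Poisson structures with coefficients in $R$.

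## 4. Proof of Theorem B

Let $\operatorname{Alt}:V_n\to\mathfrak X^n$ take the part that is linear in each $p_j$ and sum it, with signs, over all permutations. Then $\operatorname{Alt}U_1=\mathrm{id}$. Also $\operatorname{Alt}\delta=0$, because each term of (2) either omits a variable or is symmetric in two variables.

We use the Hochschild–Kostant–Rosenberg theorem in the following form [K, §4.6.1]. For a finite-dimensional vector space $Y$ in characteristic zero, the cohomology of the polynomial functions on the spaces $Y^n$, with differential (2), is the space of alternating multilinear forms.

**Lemma 2.** The map $U_1$ is a quasi-isomorphism. In particular, **the cohomology of $C$ in weight $w$ is concentrated in degree $w$**. There is a weight-preserving $H$ with
$$\delta H+H\delta=1-U_1\operatorname{Alt},\qquad H\delta H=H,\qquad\operatorname{Alt}H=0.$$
It acts by redistributing the factors $p$ among the slots, with universal rational coefficients. Elements of $HV_3$ of positive weight vanish on $p_1=p_2$.

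*Proof.* Let $P_N^n$ be the rational vector space spanned by the maps $\{1,\dots,N\}\to\{1,\dots,n\}$. The part of $V_n$ of polynomial degree $N$ is $\Gamma\big((P_N^n\otimes TM^{\otimes N})_{\mathfrak S_N}\big)$, and $\delta$ acts through $P_N^\bullet$.

The complex $P^\bullet_N$ is the part of multidegree $(1,\dots,1)$ in the polynomial complex of $Y=\mathbb Q^N$. So its cohomology is the sign representation, in arity $N$. By Maschke's theorem we can choose $\mathfrak S_N$-stable complements $B^n_N$ to the coboundaries inside $\ker\operatorname{Alt}$. Let $H$ invert $\delta:B^n_N\to\delta P_N^n$, and let it vanish on the $B^n_N$ and on the alternating part.

For $f\in V_1$ of degree $N\ge2$,
$$(\delta f)(p,p)=(2-2^N)f(p).\tag{14}$$
So for $N\ge2$ we may take $B_N^2$ to consist of the elements of $\ker\operatorname{Alt}$ with coefficient sum zero. These give functions vanishing on $p_1=p_2$. ∎

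**Lemma 3.** $\operatorname{Alt}\ell_2(U_1\xi,U_1\eta)=[\xi,\eta]$.

*Proof.* For $\xi\in\mathfrak X^a$ and $\eta\in\mathfrak X^b$, the Schouten bracket in coordinates is $\xi\bullet\eta-(-1)^{(a-1)(b-1)}\eta\bullet\xi$, where
$$
\xi\bullet\eta=\sum_{(b,a-1)\text{-shuffles }\tau}\operatorname{sgn}(\tau)\,\xi\big(\partial_x\eta(p_{\tau(1)},\dots,p_{\tau(b)}),p_{\tau(b+1)},\dots\big).
$$
Use normal coordinates. In $\operatorname{Alt}(U_1\xi\triangleright_iU_1\eta)$, move the $i$th argument of $\xi$ to the front, and then move the block of $b$ variables to the front. This gives the sign $(-1)^{(i-1)+b(i-1)}$, which cancels the sign in $\triangleright$. So each of the $a$ summands contributes $\frac{b!(a-1)!}{a!\,b!}\,\xi\bullet\eta$. Now apply (13). ∎

### Existence

The equation of order $k$ for an $L_\infty$-morphism is $\delta U_k=O_k$. Here $O_k$ is a rational combination of terms $U_{k-1}([\xi_i,\xi_j],\dots)$ and $\ell_m(U_{k_1},\dots,U_{k_m})$ with $m\ge2$. As usual, the $L_\infty$ identities give $\delta O_k=0$ once the lower equations hold.

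Assume that $U_1,\dots,U_{k-1}$ preserve weight and satisfy their equations. Inputs from $\mathfrak X$ of total weight $w$ also have total degree $w$. On such inputs, $O_k$ is a cocycle of weight $w$ and degree $w+2-k$.

For $k\ge3$ this cocycle is exact by Lemma 2. For $k=2$ it equals $\pm\big(U_1[\xi,\eta]-\ell_2(U_1\xi,U_1\eta)\big)$, which is exact by Lemma 3. Therefore
$$U_k=HO_k\qquad(k\ge2)\tag{15}$$
defines the required quasi-isomorphism.

### Contractibility

An $m$-simplex of extensions is a weight-preserving $L_\infty$-morphism $\mathfrak X\to\Omega(\Delta^m)\otimes C$ with linear part $U_1$. We show that for $m\ge1$, every such morphism over $\partial\Delta^m$ extends over $\Delta^m$. Together with existence, this says that the map to a point is a trivial Kan fibration.

Let $k\ge2$, and suppose the components below order $k$ have been extended. Choose any weight-preserving linear extension $U_k'$ of the $k$th component. On inputs of total weight $w$, the error $O_k-(d+\delta)U'_k$ is a cocycle in $\Omega(\Delta^m,\partial\Delta^m)\otimes C$, of weight $w$ and degree $w+2-k$.

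By Lemma 2 and the Künneth formula, the cohomology of this complex in weight $w$ lies in degree $w+m$. Since $w+m>w+2-k$, the error is exact. Adding a linear choice of primitive to $U_k'$ solves the equation without changing the boundary values.

### The tree formula

Call a family of multilinear maps, one for each $\mathbb R^d$, a *tree operator* if for each choice of input degrees it is a rational combination of the $\hat B_\Gamma$ that does not depend on $d$. The map $U_1$ is a tree operator. The following operations preserve this class.

* **Inserting a Schouten bracket.** By the Leibniz rule, this splits an aerial vertex into two vertices joined by one edge.
* **Applying $H$, or replacing $p_i$ by a sum of momenta.** These only redistribute the ground edges.
* **Applying a Taylor coefficient of (1).** By the expansion in [CDF2, §3], this is a rational combination of contractions $\partial_p\cdot\partial_x$ along the edges of a tree, followed by such replacements. Each contraction detaches a ground edge from one graph and attaches it to an aerial vertex of another. Trees joined along a tree form a tree.

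The maps $E_n$, $h_n$ and integration are rational and act only on forms. So by (5), (10) and (11), each $\ell_m$ sends tree operators to tree operators. Induction using (15) finishes the proof. ∎

## 5. Proof of Theorem C

**Part 1.** On $V_1$, the map $\delta$ vanishes in weight $0$ and is injective on $V_1^+$ by (14). So Lemma 2 gives
$$V_2=\delta V_1^+\oplus U_1\mathfrak X^2\oplus HV_3.$$
Let $g$, $\pi$, $y$ be arbitrary series in $\epsilon$ without constant term, with coefficients in $V_1^+$, $\mathfrak X^2$, $HV_3$ respectively. The map
$$(g,\pi,y)\mapsto g\cdot(U(\pi)+y)$$
has invertible linear part $-\delta g+U_1\pi+y$. It is therefore a bijection onto $\epsilon V_2[[\epsilon]]$. Conjugation preserves products, so it remains to decide when $U(\pi)+y$ is a product.

Since $U$ is a morphism, $\mathcal F(U(\pi))$ equals $\frac12U_1[\pi,\pi]$ plus terms containing both $[\pi,\pi]$ and a further $\pi$. So $y=0$ and $[\pi,\pi]=0$ suffice.

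Otherwise, let $m$ be the lowest order at which $(y,[\pi,\pi])$ is nonzero. The coefficient of $\epsilon^m$ in $\mathcal F(U(\pi)+y)$ is $\delta y_m+\frac12U_1[\pi,\pi]_m$. If it vanished, applying Alt would give $[\pi,\pi]_m=0$, and then applying $H$ would give $y_m=0$. This is a contradiction.

**Part 2.** The product $U(2\epsilon\alpha)$ has first coefficient $\alpha$ and $k$th coefficient of weight $k$. All its coefficients vanish on $p_1=p_2$, by (15) and Lemma 2.

Suppose two such products first differ at order $k\ge2$. The difference is a cocycle of degree $1$ and weight $k$, so it equals $\delta f$ by Lemma 2. It vanishes on $p_1=p_2$, so $f=0$ by (14). Hence the product is unique. Finally, $S_\epsilon(\alpha)$ is natural by [CDF1], so it satisfies the same conditions. ∎

## 6. Proof of Theorem D

### The $L_\infty$-structure

Let $V_n^{\rm loc}$ be the space of germs along $p=0$ of smooth functions that vanish there. Let $S^{(n)}$ be the $n$-ary iterate of $S$, with $S^{(1)}=0$. For germs $F,G$ with nilpotent coefficients, put
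$$F\circ_i^SG=(S^{(a)}+F)\circ_i(S^{(b)}+G)-S^{(a+b-1)}.$$
The critical point in (1) is nondegenerate near $p=0$, because $\partial_x^2S^{(b)}$ vanishes at $p=0$. Critical values can be computed in stages, so these compositions form a formal operad.

Section 3 gives an $L_\infty$-algebra $C_S=\bigoplus_nV_n^{\rm loc}$. Its Maurer–Cartan elements are the $F$ for which $S+F$ is a product.

The function $S^{(n)}$ generates the graph of $n$-fold multiplication. So the arrows $g_j=(p_j,\,x+\partial_{p_j}S^{(n)})$ make $(p,x)$ into coordinates on the space $\mathcal G^{(n)}$ of composable tuples, near the units.

The first variation of a critical value is the variation of the function at the critical point. Hence the linear part of $F\circ_i^SG$ is
$$F(g_1,\dots,g_i\cdots g_{i+b-1},\dots)+G(g_i,\dots,g_{i+b-1}).$$
By (12), $\ell_1$ on $V_n^{\rm loc}$ is $(-1)^{n-1}$ times the groupoid differential.

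### Comparison with Taylor series

Let $\hat C$ be the completion of $C$ with respect to weight, and let $j$ denote Taylor expansion in $p$. Then $jS$ is a Maurer–Cartan element of positive weight. So the twisted algebra $\hat C^{jS}$, with structure map $s\mapsto\mathcal F(jS+s)$, is defined weight by weight.

The map $j:C_S\to\hat C^{jS}$ is a strict $L_\infty$-morphism. To see this, let $\sigma_n$ be the forms attached to $s$ in the operad $V^{\rm loc}$. The forms $jS^{(n)}+j\sigma_n$ satisfy (7), since Taylor expansion commutes with (1). They satisfy (9), since $h_n1=0$. Their coordinates are $jS+js$, since $\int_{K_n}1=0$ for $n\ge3$. So they are the forms attached to $jS+js$, and (11) gives the claim.

By Borel's lemma, $j$ is surjective. Its kernel consists of the cochains that are flat along the units, meaning that they vanish there to infinite order. We show that this kernel is acyclic, using the van Est double complex as presented in [LM, §3].

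Let $\mathcal E_r$ be the space of tuples $(a_0,\dots,a_r)$ of arrows with a common source $m$, and let
$$\kappa_r:\mathcal E_r\to\mathcal G^{(r)},\qquad(a_0,\dots,a_r)\mapsto(a_0a_1^{-1},\dots,a_{r-1}a_r^{-1}).$$
Let $D^{r,t}$ consist of the germs along $M$ of $t$-forms on the fibres of $\kappa_r$ that are flat along $M$. This is a first-quadrant double complex.

* **The $r$-direction.** The simplicial differential has a homotopy operator, an alternating sum of pull-backs by the maps $(a_0,\dots,a_r)\mapsto(a_0,\dots,a_i,m,\dots,m)$. It is a homotopy between the identity and a map that factors through restriction to $M$ [LM, §§3.2, 3.4]. The pull-backs preserve flatness, and restriction to $M$ kills flat elements. So $D$ is exact in this direction.
* **The $t$-direction.** The fibres of $\kappa_r$ are parametrized by $a_r$, which moves in a target fibre. Contract the target fibres radially onto the units. The resulting Poincaré operator preserves flatness. So $D^{r,\bullet}$ resolves the flat germs on $\mathcal G^{(r)}$.

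Comparing the two directions shows that the flat cochains form an acyclic complex. There are no nonzero flat cochains for $r=0$, so this complex is $\ker j$. Thus $j$ is a quasi-isomorphism.

### Comparison with the Poisson complex

The series $\epsilon^{-1}(jS)(\epsilon p,x)$ is a product. By Theorem C it equals $g\cdot U(\pi_\epsilon)$ for a unique pair $(g,\pi_\epsilon)$. The series is invariant under scaling by $\lambda$ combined with $\epsilon\mapsto\epsilon/\lambda$, so the pair is invariant too. Hence the coefficient of $\epsilon^k$ in $g$ has weight $k$, and $\pi_\epsilon$ is linear in $\epsilon$. Applying Alt at first order gives $\pi_\epsilon=\epsilon\pi$.

We may therefore set $\epsilon=1$. Then $U(\pi)$ and $jS$ are gauge equivalent in $\hat C$, by a parameter $c=\log g$ of positive weight. The gauge vector field is the commutator of the homological vector field with the constant vector field $c$. So its flow preserves the $L_\infty$-structure, and it converges because it raises weight. Thus $\hat C^{U(\pi)}\cong\hat C^{jS}$.

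Finally, twisting $U$ by $\pi$ gives an $L_\infty$-morphism
$$(\mathfrak X,[\pi,\cdot],[\cdot,\cdot])\longrightarrow\hat C^{U(\pi)}.$$
The weight filtrations start at $0$ and are complete in each degree. On the associated graded complexes, the linear part is $U_1:(\mathfrak X,0)\to(C,\delta)$. By Lemma 2 the twisted morphism is a quasi-isomorphism. Altogether,
$$(\mathfrak X,[\pi,\cdot],[\cdot,\cdot])\xrightarrow{\ \simeq\ }\hat C^{U(\pi)}\cong\hat C^{jS}\xleftarrow{\ \simeq\ }C_S.\qquad∎$$
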